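# Rigidity of the Hasebe–Ueda homomorphism, and homomorphisms on the whole real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasebe and Ueda found a homomorphism $\Theta$ from free additive convolution to free max-convolution for probability measures on $[0,\infty)$. We classify all weakly continuous homomorphisms that send laws with an atom at $0$ to laws with $0$ in their support. They are exactly the nondecreasing reparametrizations of $\Theta$. Up to scale, $\Theta$ is the only nontrivial one that commutes with dilations. We also construct homomorphisms defined on all probability measures on $\mathbb R$. One sends every nondegenerate freely stable law to a Pareto law. Another is injective modulo translations, which is optimal.

## 1. Introduction

Let $\mathcal P$ and $\mathcal P_+$ be the probability measures on $\mathbb R$ and $[0,\infty)$, with the weak topology. Write $\overline\mu(t)=\mu((t,\infty))$. Let $g_*\mu$ be the push-forward of $\mu$ by $g$, and let $D_c$ be dilation by $c$. The free max-convolution $\vee_f$ of Ben Arous and Voiculescu [BAV] is given by
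$$\overline{\mu\vee_f\nu}=\min\{1,\overline\mu+\overline\nu\}.$$
Unless stated otherwise, a *homomorphism* is a map $H$ with $H(\mu\boxplus\nu)=H(\mu)\vee_f H(\nu)$.

### Previous results

Let $\Phi(\mu)$ be the limit in the free multiplicative law of large numbers of Tucci [T] and Haagerup–Möller [HM]. Ueda [U1] showed that $\Phi$ turns rescaled $\boxplus$-powers into $\vee_f$-powers. Hasebe and Ueda [HU, Theorem 3.3] proved that
$$\Theta(\mu)=\Phi(\boldsymbol\pi^{-1}\boxtimes\mu)$$
is a homomorphism $\mathcal P_+\to\mathcal P_+$, where $\boldsymbol\pi$ is the standard Marchenko–Pastur law. They also gave Boolean and classical counterparts $\Xi$ and $\Omega$, and remarked that a conceptual explanation is lacking.

Later work treats finite free versions of $\Phi$ and of max-convolution powers [AFPU], and subordination for $\vee_f$ [U2]. To my knowledge, [HU] remains the strongest result on these homomorphisms: I know of no uniqueness theorem, and of no version for all measures on $\mathbb R$. Classification theorems for additive functionals of classical convolution appear in [M, MPST].

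### New results

The map $\Theta$ preserves the mass at $0$. We assume much less:
$$\mu(\{0\})>0\ \Longrightarrow\ 0\in\operatorname{supp}H(\mu).\tag{Z}$$

**Theorem A.** *For a map $H:\mathcal P_+\to\mathcal P_+$ the following are equivalent.*

1. *$H$ is a continuous homomorphism satisfying* (Z).
2. *There is a nondecreasing left-continuous $g:[0,\infty)\to[0,\infty)$ with $g(0+)=0$ such that $H(\mu)=g_*\Theta(\mu)$ for all $\mu\in\mathcal P_+$.*

*The function $g$ is unique. Such an $H$ commutes with dilations if and only if $H=D_c\circ\Theta$ for some $c\ge0$.*

Thus $\Theta$ is forced by axioms that mention neither $\boxtimes$ nor any analytic transform. Section 5 shows that neither continuity nor (Z) can be dropped, and that the classical and Boolean analogues of Theorem A are false. It also characterizes $\Omega$ and $\Xi$.

For the second result let $F_\mu$ be the reciprocal Cauchy transform of $\mu\in\mathcal P$, and let $\check\mu$ be the reflection of $\mu$. For $\zeta\in\mathbb C^+$ put
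$$u_\mu(\zeta)=\sup\Big\{\frac{\operatorname{Im}z}{\operatorname{Im}\zeta}:\ z\in\mathbb C^+,\ F_\mu(z)=\zeta\Big\},\qquad \sup\emptyset=0.$$

**Theorem B.**

1. *The formula $\Psi(\mu)([0,t])=(2u_\mu(it)-1)_+$, $t>0$, defines a continuous homomorphism $\Psi:\mathcal P\to\mathcal P_+$ that commutes with positive dilations. It sends every nondegenerate freely stable law of index $\alpha\in(0,2]$ to a Pareto law with tail $\min\{1,ct^{-\alpha}\}$, $c>0$. Moreover, $\Psi(\mu)=\Psi(\nu)$ if and only if $\mu\boxplus\check\mu=\nu\boxplus\check\nu$.*
2. *There is a continuous homomorphism $\widetilde\Psi:\mathcal P\to\mathcal P_+$ such that $\widetilde\Psi(\mu)=\widetilde\Psi(\nu)$ if and only if $\nu$ is a translate of $\mu$.*
3. *Every homomorphism $\mathcal P\to\mathcal P$ is constant on translation classes. Hence part 2 is optimal, and $\Theta$ itself has no extension to $\mathcal P$.*

The difficulty in Theorem A is that a general measure is not a limit of convolutions of elementary ones. We therefore both add and subtract small free Poisson laws, and use Runge's theorem to reach a large class of deformations. Lemma 1 is a variant of the perturbation argument of Bercovici and Voiculescu [BV95]. Signed free Lévy measures, which arise along the way, are studied in [HMSU]. Theorem B uses the fixed-point approach to subordination of Belinschi and Bercovici [BB].

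## 2. Preliminaries

Put $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ and $F_\mu=1/G_\mu$. We use the following standard facts; see [BV93].

A holomorphic $F:\mathbb C^+\to\mathbb C^+$ equals some $F_\mu$ exactly when $F(iy)/(iy)\to1$ as $y\to\infty$. Weak convergence $\mu_n\to\mu$ is equivalent to pointwise, or locally uniform, convergence $F_{\mu_n}\to F_\mu$.

The Voiculescu transform $\phi_\mu=F_\mu^{-1}-\mathrm{id}$ is defined on truncated cones in $\mathbb C^+$, and near $\infty$ when $\mu$ has compact support. It is $o(\zeta)$ as $\zeta\to\infty$ nontangentially, it determines $\mu$, and $\phi_{\mu\boxplus\nu}=\phi_\mu+\phi_\nu$. The operation $\boxplus$ is jointly continuous and preserves $\mathcal P_+$.

By [BV98, Theorem 7.4], the atoms of $\mu\boxplus\nu$ are the points $x+y$ with $\mu(\{x\})+\nu(\{y\})>1$, and their masses are $\mu(\{x\})+\nu(\{y\})-1$. In particular,
$$(\mu\boxplus\nu)(\{0\})\ge\mu(\{0\})+\nu(\{0\})-1.\tag{1}$$

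We have $\mu\in\mathcal P_+$ exactly when $F_\mu$ extends holomorphically across $(-\infty,0)$ with negative values there. In that case $\mu(\{0\})=\lim_{z\uparrow0}z/F_\mu(z)$, and $F_\mu$ is an increasing diffeomorphism of $(-\infty,0)$ onto an interval $(-\infty,-a_\mu)$ with $a_\mu\ge0$. Denote its inverse by $K_\mu$.

Muraki's monotone convolution is defined by $F_{\nu\rhd\mu}=F_\nu\circ F_\mu$. By the facts above it is associative, jointly continuous, and preserves $\mathcal P_+$.

The free Poisson law $\pi_{\lambda,x}$, with rate $\lambda>0$ and jump $x>0$, has Voiculescu transform $\lambda e_x$, where
$$e_x(\zeta)=\frac{x\zeta}{\zeta-x}=x+\frac{x^2}{\zeta-x}.$$
Its mass at $0$ is $(1-\lambda)_+$. We set $\pi_{\lambda,0}=\delta_0$. The centered semicircle law $w_v$ of variance $v$ has Voiculescu transform $v/\zeta$.

In this notation, [HU, Proposition 3.1] says that $\Theta(\mu)(\{0\})=\mu(\{0\})$ and
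$$\Theta(\mu)([0,t])=\frac1t\inf\{y>0:-F_\mu(-y)\ge t\},\qquad t>0.$$
The function $-F_\mu(-y)$ is strictly increasing in $y$ and continuous in $\mu$. So the right side is continuous in $(\mu,t)$. Hence $\Theta$ is continuous, and $\Theta(\mu)$ has no atoms in $(0,\infty)$. Also, for $a\ge0$ and $0<\lambda<1$,
$$\overline{\Theta(\delta_a)}(t)=\min\{1,a/t\},\qquad \overline{\Theta(\pi_{\lambda,x})}(t)=\frac{\lambda x}{t+x}.\tag{2}$$

## 3. Deformations by free Poisson laws

Call a function $k$ *real* if $k(\bar z)=\overline{k(z)}$. For a compact interval $I\subset\mathbb R$, possibly a point, and $r>0$, put
$$W=W(I,r)=\{z\in\mathbb C:\operatorname{dist}(z,I)\ge r\}\cup\{\infty\}.$$
Let $\mathcal A(W)$ consist of the functions $p(z)=z+k(z)$ with $k$ real and holomorphic on a neighborhood of $W$ in $\widehat{\mathbb C}$. Write $p_n\to p$ if $p_n-p\to0$ uniformly on a fixed neighborhood of $W$.

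Let $\Delta p(z)=\operatorname{Im}p(z)/\operatorname{Im}z$, read as $p'(z)$ at real points. This is the divided difference of $p$ at $z$ and $\bar z$, so it is continuous on $\partial W$. We call $p\in\mathcal A(W)$ *admissible* if:

- **(a)** $\Delta p<0$ on $\partial W$;
- **(b)** $(-\infty,0]\subset\operatorname{int}W$, $p(0)=0$, and $p'>0$ on $(-\infty,0]$.

The admissible functions form a convex set. If $p_n\to p$, then $\Delta p_n\to\Delta p$ uniformly on $\partial W$, and $p_n'\to p'$ uniformly on $W$. Hence, if $p$ is admissible, $p_n\to p$ and $p_n(0)=0$, then $p_n$ is admissible for large $n$.

**Lemma 1.** *If $p\in\mathcal A(W)$ satisfies* (a), *there is a compactly supported $\rho_p\in\mathcal P$ with $F_{\rho_p}=p^{-1}$ near $\infty$. The map $p\mapsto\rho_p$ is continuous. If $p$ is admissible, then $\rho_p\in\mathcal P_+$ and $\rho_p(\{0\})=p'(0)$.*

*Proof.* Fix $w\in\mathbb C^+$. Apply the argument principle to $p-w$ on $\operatorname{int}W\cap\mathbb C^+\cap\{|z|<R\}$, with $R\to\infty$.

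The lower boundary runs from $-R$ to $R$ along the real axis and the upper half of $\partial W$. By (a), $p-w$ stays in the lower half-plane there, so its argument increases by $\pi+o(1)$. The large semicircle contributes another $\pi+o(1)$.

Thus $p-w$ has exactly one zero $F(w)$ in $\operatorname{int}W\cap\mathbb C^+$, and it is simple. The function $F:\mathbb C^+\to\mathbb C^+$ is holomorphic and agrees near $\infty$ with the real local inverse of $p$. So $F=F_{\rho_p}$ for a compactly supported probability measure $\rho_p$. Continuity in $p$ follows from Hurwitz's theorem and the uniqueness of the zero.

Under (b), $p$ is an increasing diffeomorphism of $(-\infty,0]$ onto itself. Its local inverses there preserve the upper half-plane, so they extend $F$. Hence $F<0$ on $(-\infty,0)$, $F(0)=0$ and $F'(0)=1/p'(0)$. ∎

We need a supply of admissible functions. For $I=[\alpha,\beta]$ with $0<\alpha<\beta$, and $0<\gamma<1/|I|$, put
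$$p_{I,\gamma}(z)=z+\gamma\int_I e_x(z)\,dx.\tag{3}$$
Then
$$\Delta p_{I,\gamma}(z)=1-\gamma\int_I\frac{x^2}{|z-x|^2}\,dx.$$
If $\operatorname{dist}(z,I)=r\le|I|/2$, the integral is at least $\alpha^2/(4r)$. On $(-\infty,0]$ we have $p_{I,\gamma}'\ge1-\gamma|I|>0$. So $p_{I,\gamma}$ is admissible on $W(I,r)$ for all small $r$. Its measure has mass $1-\gamma|I|$ at $0$, and therefore tends to $\delta_0$ as $\gamma\to0$.

**Definition.** A continuous function $L:\mathcal P_+\to\mathbb R$ is *Poisson-invariant* if
$$L(\mu\boxplus\pi_{\lambda,x})=L(\mu)\quad\text{whenever }x>0\text{ and }0<\lambda<\mu(\{0\}).$$

**Lemma 2.** *Let $L$ be Poisson-invariant. Let $\sigma\in\mathcal P_+$, and suppose that $F_\sigma$ extends to a function $q\in\mathcal A(W)$ with $q(0)=0$. Let $U\subset\widehat{\mathbb C}$ be a simply connected domain, symmetric about $\mathbb R$, that contains $q(W)$ and omits some $y\in(0,\infty)$. Let $h$ be real and holomorphic on $U$. If $p$ and $p+h\circ q$ are both admissible, then*
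$$L(\sigma\rhd\rho_{p+h\circ q})=L(\sigma\rhd\rho_p).$$

*Proof.* We first prove the conclusion for a finite sum $h=\sum_jc_je_{x_j}$, with $c_j\in\mathbb R$ and $x_j\in(0,\infty)\setminus q(W)$. The domain $U$ plays no role in this case.

By convexity, $p_s=p+s\,h\circ q$ is admissible for $0\le s\le1$. Put $\sigma_s=\sigma\rhd\rho_{p_s}$. Near $\infty$ we have $F_{\sigma_s}^{-1}=p_s\circ q^{-1}$, so
$$\phi_{\sigma_s}=\phi_{\sigma_0}+sh.$$
The masses $\sigma_s(\{0\})=p_s'(0)/q'(0)$ have a positive lower bound $m$. Choose $n$ with $\sum_j|c_j|/n<m$. Let $\pi^\pm$ be the free convolution of the laws $\pi_{|c_j|/n,\,x_j}$ over those $j$ with $\pm c_j>0$. Comparing Voiculescu transforms gives
$$\sigma_{(i+1)/n}\boxplus\pi^-=\sigma_{i/n}\boxplus\pi^+,\qquad 0\le i<n.$$
By (1), Poisson-invariance applies to the factors of $\pi^\pm$ one at a time. Hence $L(\sigma_{(i+1)/n})=L(\sigma_{i/n})$, and $L(\sigma_1)=L(\sigma_0)$.

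Now let $h$ be general. Admissibility forces $h(0)=0$. Let $Q\subset U$ be a compact neighborhood of $q(W)$. The map $\zeta\mapsto(\zeta-y)^{-1}$ sends $U$ to a simply connected plane domain. By Runge's theorem, $h$ is a locally uniform limit on $U$ of polynomials in $(\zeta-y)^{-1}$. By symmetry we may take their coefficients real.

Taking finite differences in $y$ approximates each $(\zeta-y)^{-k}$, uniformly on $Q$, by real combinations of functions $(\zeta-x_j)^{-1}$ with $x_j>0$ close to $y$. Subtract the values at $0$, and note that
$$(\zeta-x)^{-1}+x^{-1}=x^{-2}e_x(\zeta).$$
We obtain finite sums $h_n$, of the kind already treated, with $h_n\to h$ uniformly on $Q$.

Then $p+h_n\circ q\to p+h\circ q$, so these functions are eventually admissible. The first case, Lemma 1 and the continuity of $L$ finish the proof. ∎

We apply Lemma 2 to slit maps. For $0<\varepsilon<a$ and $0\le\theta\le1$, define on $\widehat{\mathbb C}\setminus[\varepsilon,a]$, using the principal branch,
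$$N_{\theta}(z)=(z-a)\Big(\frac{z-\varepsilon}{z-a}\Big)^{\theta}+a^{1-\theta}\varepsilon^\theta.$$

**Lemma 3.** *The function $N_\theta$ is real and injective, it fixes $0$, and $N_\theta(z)-z$ is holomorphic at $\infty$. Its image omits a positive number. It equals $F_{\nu_\theta}$ for a measure $\nu_\theta=\nu_{\theta,\varepsilon,a}\in\mathcal P_+$, and $\nu_0=\delta_0$. If $\theta\downarrow0$ with $\varepsilon=e^{-1/\theta^2}$, then $\nu_{\theta,\varepsilon,a}\to\delta_a$.*

*Proof.* On $\mathbb C^+$, the function $N_\theta-a^{1-\theta}\varepsilon^\theta$ is the exponential of
$$\theta\log(z-\varepsilon)+(1-\theta)\log(z-a).$$
This exponent has imaginary part in $(0,\pi)$. Its derivative has negative imaginary part, so integration along segments shows that it is injective. Thus $N_\theta$ maps $\mathbb C^+$ injectively into itself.

The same difference is negative and increasing on $(-\infty,\varepsilon)$, and positive and increasing on $(a,\infty)$. By symmetry, $N_\theta$ is injective on its whole domain.

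The behavior at $0$ and $\infty$ is immediate from the formula. It follows that $N_\theta=F_{\nu_\theta}$ with $\nu_\theta\in\mathcal P_+$. The image meets $\mathbb R\cup\{\infty\}$ in a proper open arc containing $[-\infty,0]$, so it omits a positive number.

Finally, $N_0(z)=z$. In the stated limit $\varepsilon^\theta\to0$, so $N_\theta(z)\to z-a$ on $\mathbb C^+$. ∎

## 4. Poisson-invariant functions

**Proposition 4.** *Let $L$ be Poisson-invariant.*

1. *$L(\delta_a)=L(\delta_0)$ for every $a>0$.*
2. *For every $a>0$, the function $\mu\mapsto L(\delta_a\rhd\mu)$ is Poisson-invariant.*
3. *Suppose that $|L(\mu\boxplus\delta_c)-L(\mu)|\le Cc$ for a constant $C$, all $\mu\in\mathcal P_+$ and all $c\ge0$. Then $L(\mu\boxplus\delta_c)=L(\mu)$ for all such $\mu$ and $c$.*

*Proof of 1.* Fix $0<\varepsilon<a$ and put $J=[\varepsilon,a]$. Take $p=p_{J,\gamma}$ from (3), admissible on $W=W(J,r)$. We show that $\theta\mapsto L(\nu_\theta\rhd\rho_p)$ is locally constant on $[0,1]$.

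Fix $\theta$ and let $U=N_\theta(\operatorname{int}W(J,r/2))$. Its closure is a compact subset of the image of $N_\theta$. As $\theta'\to\theta$, the injective maps $N_{\theta'}$ converge locally uniformly to $N_\theta$ in the spherical metric. So their inverses are eventually defined on the closure of $U$, and converge uniformly there.

For such $\theta'$ put
$$h=p\circ N_{\theta'}^{-1}-p\circ N_\theta^{-1}.$$
The poles at $\infty$ cancel. Hence $h$ is real and holomorphic on $U$, and $h(0)=0$. As $\theta'\to\theta$, the function $h\circ N_\theta$ tends to $0$ uniformly on $\partial W(J,3r/4)$. By the maximum principle it does so on all of $W(J,3r/4)$. Therefore $\tilde p=p+h\circ N_\theta$ is admissible on $W$ for $\theta'$ near $\theta$.

We have $\tilde p\circ N_\theta^{-1}=p\circ N_{\theta'}^{-1}$, that is, $\nu_\theta\rhd\rho_{\tilde p}=\nu_{\theta'}\rhd\rho_p$. Lemma 2 now gives local constancy.

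It follows that $L(\nu_\theta\rhd\rho_p)=L(\rho_p)$ for all $\theta$. Letting $\gamma\to0$ gives $L(\nu_{\theta,\varepsilon,a})=L(\delta_0)$. The limit in Lemma 3 proves part 1.

*Proof of 2.* By Lemma 3 and continuity, it suffices to prove
$$L(\nu\rhd(\mu\boxplus\pi_{\lambda,x}))=L(\nu\rhd\mu)\tag{4}$$
for $\nu=\nu_{\theta,\varepsilon,a}$ and $\lambda<\mu(\{0\})$. Moving the mass of $\mu$ outside $[1/n,n]$ to $0$, and using continuity again, we may assume that $\mu$ is supported on $\{0\}\cup[1/n,n]$.

Write $N=F_\nu$, and choose a compact interval $J\subset(0,\infty)$ containing $[\varepsilon,a]$ and $x$. The function $F_\mu$ is holomorphic at $0$ and fixes $0$. Also, $F_\mu(z)-z$ is holomorphic at $\infty$, and $F_\mu$ preserves the negative axis and both half-planes. Hence, for a sufficiently large compact interval $I\subset(0,\infty)$, it maps $\widehat{\mathbb C}\setminus I$ into $\widehat{\mathbb C}\setminus J$, with no pole other than $\infty$.

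Take $p=p_{I,\gamma}$, admissible on $W=W(I,r)$, and put
$$\tilde p=p+\lambda\,e_x\circ F_\mu.$$
Since $e_x\circ F_\mu$ maps $\mathbb C^+$ to the lower half-plane, $\tilde p$ satisfies (a). For $z<0$,
$$F_\mu'(z)=\frac{\int(z-y)^{-2}\mu(dy)}{G_\mu(z)^2}\le\frac1{|zG_\mu(z)|}\le\frac1{\mu(\{0\})}.$$
Moreover, $|e_x'|\le1$ on $(-\infty,0]$. On that half-line, therefore,
$$\tilde p'\ge1-\gamma|I|-\frac{\lambda}{\mu(\{0\})}.$$
This is positive for small $\gamma$, so $\tilde p$ is then admissible.

Apply Lemma 2 with
$$\sigma=\nu\rhd\mu,\qquad q=N\circ F_\mu,\qquad U=N(\widehat{\mathbb C}\setminus J),\qquad h=\lambda\,e_x\circ N^{-1}.$$
It gives $L(\nu\rhd\mu\rhd\rho_{\tilde p})=L(\nu\rhd\mu\rhd\rho_p)$. Near $\infty$ we have $\tilde p\circ F_\mu^{-1}=p\circ F_\mu^{-1}+\lambda e_x$, so
$$\mu\rhd\rho_{\tilde p}=(\mu\rhd\rho_p)\boxplus\pi_{\lambda,x}.$$
Letting $\gamma\to0$ proves (4).

*Proof of 3.* Fix $\mu\in\mathcal P_+$ and write $K=K_\mu$. For $a>a_\mu$ put
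$$\ell(a)=L(\mu\boxplus\delta_{-K(-a)}).$$
As $a$ ranges over $(a_\mu,\infty)$, the number $-K(-a)$ ranges over $(0,\infty)$. By continuity of $L$, it suffices to prove $\ell'=0$.

The function $F_\mu(z+K(-a))+a$ is the reciprocal Cauchy transform of a measure $\sigma_a\in\mathcal P_+$. This measure satisfies
$$\sigma_a(\{0\})=K'(-a),\qquad \delta_a\rhd\sigma_a=\mu\boxplus\delta_{-K(-a)}.$$
For any $\sigma$ we have $\phi_{\delta_a\rhd\sigma}(\zeta)=a+\phi_\sigma(\zeta+a)$. Also, $(v/a^2)e_a(\zeta+a)=v/a+v/\zeta$. Consequently,
$$\delta_a\rhd(\sigma_a\boxplus\pi_{v/a^2,\,a})=\mu\boxplus w_v\boxplus\delta_{c_v(a)},\qquad c_v(a):=-K(-a)+\frac va.$$
The left side shows that this measure lies in $\mathcal P_+$. By part 2,
$$\ell(a)=L(\mu\boxplus w_v\boxplus\delta_{c_v(a)})\qquad\text{whenever }0<v<a^2K'(-a).\tag{5}$$

Fix such $a$ and $v$. Then (5) holds with the same $v$ at every $b$ near $a$. The measures in (5) at $a$ and at $b$ are translates of each other, so
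$$\limsup_{b\to a}\frac{|\ell(b)-\ell(a)|}{|b-a|}\le C|c_v'(a)|=C\Big(K'(-a)-\frac v{a^2}\Big).$$
Letting $v\uparrow a^2K'(-a)$ gives $\ell'(a)=0$. ∎

## 5. Proof of Theorem A

**2 implies 1.** Each set $\{g>t\}$, $t>0$, is empty or an open half-line. So $g_*$ preserves $\vee_f$, and $g_*\Theta$ is a homomorphism by [HU]. The discontinuities of $g$ form a countable subset of $(0,\infty)$, which is null for every $\Theta(\mu)$. Hence $g_*\Theta$ is continuous. It satisfies (Z) because $g(0)=0$.

**1 implies 2.** Write $T_\mu=\overline{H(\mu)}$. By (Z), $T_\mu(t)<1$ for all $t>0$ whenever $\mu(\{0\})>0$. With (1), this gives
$$T_{\mu\boxplus\nu}=T_\mu+T_\nu\ \text{ on }(0,\infty)\qquad\text{if }\mu(\{0\})+\nu(\{0\})>1.\tag{6}$$
In particular, $H(\delta_0)=\delta_0$.

*Step 1: construction of $g$.* Fix $t>0$. The function $\chi(a)=T_{\delta_a}(t)$ satisfies
$$\chi(a+b)=\min\{1,\chi(a)+\chi(b)\},$$
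and $\chi(0+)=0$ by continuity of $H$. It is nondecreasing, and it is additive near $0$. Hence
$$T_{\delta_a}(t)=\min\{1,a\,s(t)\}$$
for some $s(t)\in[0,\infty)$. Since each $T_{\delta_a}$ is a tail function, $s$ is nonincreasing and right-continuous, and tends to $0$ at infinity.

Define $g(x)=\inf\{t>0:xs(t)\le1\}$. For $t>0$ we have $g(x)>t$ exactly when $xs(t)>1$. So $g$ is nondecreasing and left-continuous, with $g(0+)=0$.

Let $S_\mu$ be the tail of $g_*\Theta(\mu)$. By the implication already proved, $S$ also satisfies (6). By (2), $S_{\delta_a}=T_{\delta_a}$ for all $a\ge0$.

For a real $\xi\in C_c((0,\infty))$ put
$$L(\mu)=\int_0^\infty\xi(t)\big(T_\mu(t)-S_\mu(t)\big)\,dt.$$
This function is bounded and continuous, and it vanishes on point masses. It is additive on the pairs in (6). The homomorphism property also gives
$$|L(\mu\boxplus\delta_c)-L(\mu)|\le2c\int|\xi(t)|s(t)\,dt.\tag{7}$$

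*Step 2: $L$ vanishes on free Poisson laws of rate less than one.* Additivity and continuity give
$$L(\pi_{\lambda,x})=\lambda f(x)\quad(0<\lambda<1),\qquad f(x):=2L(\pi_{1/2,x}).$$
Here $f$ is bounded and continuous on $[0,\infty)$, and $f(0)=0$. Define
$$E(\mu)=\int_0^\infty L(D_y\mu)\frac{dy}{(1+y)^2}-\int f\,d\Theta(\mu).$$
The function $E$ is continuous. It is additive on the pairs in (6), since for such pairs $\Theta(\mu\boxplus\nu)=\Theta(\mu)+\Theta(\nu)$ as measures on $(0,\infty)$. By (2),
$$E(\pi_{\lambda,x})=\lambda\int_0^\infty\frac{f(xy)}{(1+y)^2}\,dy-\lambda\int_0^\infty\frac{x f(t)}{(t+x)^2}\,dt=0.$$
So $E$ is Poisson-invariant. Part 1 of Proposition 4, together with (2), yields
$$0=E(\delta_0)=E(\delta_a)=-a\int_a^\infty\frac{f(t)}{t^2}\,dt\qquad(a>0).$$
Hence $f=0$, and $L$ itself is Poisson-invariant.

*Step 3: the region where $s>0$.* Write $\{s>0\}=(0,t_0)$, with $t_0\in[0,\infty]$. Suppose that $\xi$ is supported in $(0,t_0)$. By (7) and part 3 of Proposition 4,
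$$L(\mu)=L(\mu\boxplus\delta_c)\qquad(c\ge0).$$
For large $c$, both $T_{\mu\boxplus\delta_c}$ and $S_{\mu\boxplus\delta_c}$ equal $1$ on $\operatorname{supp}\xi$. So $L(\mu)=0$. Since $\xi$ is arbitrary and tails are right-continuous, $T_\mu=S_\mu$ on $(0,t_0)$.

*Step 4: the region where $s=0$.* Suppose that $t_0<\infty$. On $(t_0,\infty)$, every $S_\mu$ and every $T_{\delta_c}$ vanishes. Step 2, applied to all $\xi$, shows that $T_{\pi_{1/2,1}}$ vanishes there too. Hence so does $T_{\pi_{n,1}\boxplus\delta_c}$, for all $n\in\mathbb N$ and $c\ge0$.

Let $\mu\in\mathcal P_+$ have compact support. Choose $r>1$ so that $\phi_\mu$ is holomorphic near $W=W(\{0\},r)$. For large $n$, the function
$$p(z)=z+ne_1(z)-\phi_\mu(z)$$
satisfies (a), because $\Delta e_1\le-(r+1)^{-2}$ on $\partial W$. Lemma 1 gives $\mu\boxplus\rho_p=\pi_{n,1}$.

Choose $c\ge0$ with $\rho_p\boxplus\delta_c\in\mathcal P_+$. Then $T_\mu\le T_{\pi_{n,1}\boxplus\delta_c}$, so $H(\mu)$ is supported on $[0,t_0]$. By continuity this holds for every $\mu\in\mathcal P_+$. Together with Step 3, this proves $H=g_*\Theta$.

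**Uniqueness and dilations.** By (2), the left-continuous quantile function of $H(\delta_a)$ is $y\mapsto g(a/(1-y))$. This determines $g$. If $H$ commutes with dilations, taking $y=1/2$ gives $g(2a)=ag(2)$, so $g$ is linear. Conversely, every $D_c\circ\Theta$ commutes with dilations. ∎

### The classical and Boolean maps

Let $\Lambda$ and $\Lambda_{bf}$ be the classical-to-free and Boolean-to-free Bercovici–Pata bijections. Let $\Lambda^\vee$ and $\Lambda^\vee_{bf}$ replace a distribution function $V$ by $(1+\log V)_+$ and $(2-1/V)_+$, respectively. By [HU, Section 4.1],
$$\Lambda^\vee\Omega=\Theta\Lambda,\qquad \Lambda^\vee_{bf}\Xi=\Theta\Lambda_{bf}.$$
The first identity holds on the classically infinitely divisible laws in $\mathcal P_+$, and the second on all of $\mathcal P_+$. This whole diagram is rigid.

**Corollary 5.** *Let $H$ be a continuous homomorphism satisfying* (Z). *Let $H_c$ and $H_b$ be classical and Boolean additive-to-max homomorphisms on the domains just described, with $\Lambda^\vee H_c=H\Lambda$ and $\Lambda^\vee_{bf}H_b=H\Lambda_{bf}$. Then, for a single $g$,*
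$$H=g_*\Theta,\qquad H_c=g_*\Omega,\qquad H_b=g_*\Xi.$$

*Proof.* Take $g$ from Theorem A. Both $\Lambda^\vee$ and $\Lambda^\vee_{bf}$ commute with $g_*$, so $g_*\Omega$ and $g_*\Xi$ satisfy the required identities.

For uniqueness, fix $t>0$. The function $e(\mu)=-\log H_c(\mu)([0,t])$ is additive, and
$$\min\{1,e(\mu)\}=\overline{H(\Lambda\mu)}(t).$$
For the $n$-th convolution root $\mu_n$ of $\mu$ we have $\Lambda\mu_n\to\delta_0$, so the right side at $\mu_n$ is eventually less than $1$. Thus $H$ determines $e(\mu)=ne(\mu_n)$. The Boolean case is identical, with $e(\mu)=H_b(\mu)([0,t])^{-1}-1$. ∎

### Sharpness

*Condition* (Z) *is needed.* For each $r>1$, the tails $\min\{1,r\,\overline{\Theta(\mu)}\}$ define a continuous homomorphism that commutes with dilations. It is nontrivial and changes the mass at $0$, so it is not of the form $D_c\circ\Theta$.

*Continuity is needed.* Let $m(\mu)=\max_x\mu(\{x\})$. By the description of atoms in Section 2, the map
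$$\mu\mapsto m(\mu)\delta_0+(1-m(\mu))\delta_1$$
is a homomorphism satisfying (Z). It is nontrivial but sends every point mass to $\delta_0$, so it is not of the form $g_*\Theta$.

*Rigidity fails for classical and Boolean convolution.* Let $C_\mu(s)=\log\int e^{sx}\mu(dx)$ and $\eta_\mu(s)=1-sF_\mu(1/s)$, for $s<0$. For any probability measure $\tau$ on $[1,2]$, consider the distribution functions
$$\exp\int C_\mu(-y/t)\,\tau(dy),\qquad \Big(1-\int\eta_\mu(-y/t)\,\tau(dy)\Big)^{-1}.$$
They define classical and Boolean additive-to-max homomorphisms. These maps are continuous, commute with dilations and preserve the mass at $0$. Different $\tau$ give different maps, as one sees by taking $C_\mu(s)=e^s-1$ and $\eta_\mu(s)=s/(1-s)$. So both families are infinite-dimensional.

## 6. Proof of Theorem B

**Lemma 6.** *The function $(\mu,\zeta)\mapsto u_\mu(\zeta)\in[0,1]$ is continuous on $\mathcal P\times\mathbb C^+$, and the supremum defining it is attained when positive. For every $\zeta\in\mathbb C^+$,*
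$$u_{\mu\boxplus\nu}(\zeta)=(u_\mu(\zeta)+u_\nu(\zeta)-1)_+.\tag{8}$$

*Proof.* We have $u_\mu\le1$ because $\operatorname{Im}F_\mu(z)\ge\operatorname{Im}z$. Lower semicontinuity follows from Hurwitz's theorem.

Suppose that $\mu_n\to\mu$ and $F_{\mu_n}(z_n)=\zeta_n\to\zeta$, with $\operatorname{Im}z_n\ge\varepsilon>0$. The sequence $(z_n)$ is bounded, since otherwise tightness would give $G_{\mu_n}(z_n)\to0$ along a subsequence. Every limit point solves $F_\mu(z)=\zeta$. This proves upper semicontinuity and attainment.

Formula (8) follows by taking imaginary parts in the following identity between full preimages in $\mathbb C^+$:
$$\{z:F_{\mu\boxplus\nu}(z)=\zeta\}=\{z_1+z_2-\zeta:F_\mu(z_1)=F_\nu(z_2)=\zeta\}\cap\mathbb C^+.\tag{9}$$
The subordination theorem [BB, Theorem 4.1] gives holomorphic $\omega_1,\omega_2:\mathbb C^+\to\mathbb C^+$ with
$$F_{\mu\boxplus\nu}=F_\mu\circ\omega_1=F_\nu\circ\omega_2=\omega_1+\omega_2-\mathrm{id}.$$
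This proves the inclusion $\subset$ in (9).

Conversely, let $z=z_1+z_2-\zeta$ lie in the right side, and write $h_\mu=F_\mu-\mathrm{id}$. Both $z_1$ and $\omega_1(z)$ are fixed points of
$$w\mapsto z+h_\nu(z+h_\mu(w)).$$
This self-map of $\mathbb C^+$ has imaginary part at least $\operatorname{Im}z$, so it is not the identity. By the Schwarz lemma it has at most one fixed point. Thus $\omega_1(z)=z_1$ and $F_{\mu\boxplus\nu}(z)=\zeta$. ∎

Put $d_\mu=\min\{1,2(1-u_\mu)\}$. Then $d$ is jointly continuous, and (8) gives
$$d_{\mu\boxplus\nu}=\min\{1,d_\mu+d_\nu\}.\tag{10}$$

**Lemma 7.** *For each $a\in\mathbb R$, the function $t\mapsto d_\mu(a+it)$ is nonincreasing on $(0,\infty)$. For large $t$,*
$$d_\mu(a+it)=-\frac2t\operatorname{Im}\phi_\mu(a+it).\tag{11}$$
*In particular it tends to $0$ as $t\to\infty$.*

*Proof.* Use the Nevanlinna representation $h_\mu(z)=b+\int\frac{1+xz}{x-z}\tau(dx)$, with $b\in\mathbb R$ and $\tau$ a finite positive measure. Put
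$$\beta(z)=\int\frac{1+x^2}{|x-z|^2}\tau(dx).$$
Then $\operatorname{Im}z/\operatorname{Im}F_\mu(z)=1/(1+\beta(z))$. The Cauchy–Schwarz inequality gives
$$|h_\mu(z)-h_\mu(z')|\le|z-z'|\sqrt{\beta(z)\beta(z')},\qquad |F_\mu'(z)-1|\le\beta(z).$$
So each $\zeta$ has at most one preimage with $\beta<1$, and such a preimage attains $u_\mu(\zeta)$. For $\zeta=a+it$ with $t$ large, $\zeta+\phi_\mu(\zeta)$ is such a preimage. This proves (11).

Suppose now that $d_\mu(a+it_1)<1$. Then $a+it_1$ has a preimage with $\beta<1$, and $F_\mu'\ne0$ at that point. Continue it to a solution $z=z(t)$ of $F_\mu(z)=a+it$ for $t$ near $t_1$, still with $\beta(z)<1$.

The inequality $|w-1|\le\beta<1$ implies $\operatorname{Re}(1/w)\ge1/(1+\beta)$. Therefore
$$\frac d{dt}\frac{\operatorname{Im}z}t=\frac1t\Big(\operatorname{Re}\frac1{F_\mu'(z)}-\frac1{1+\beta(z)}\Big)\ge0.$$
Thus $d_\mu(a+it)$ is locally nonincreasing wherever it is less than $1$. Being continuous and at most $1$, it is nonincreasing everywhere. ∎

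**Proof of part 3.** Tails can only increase under $\vee_f$. So any homomorphism satisfies
$$\overline{H(\mu)}\le\overline{H(\mu\boxplus\delta_c)}\le\overline{H(\mu\boxplus\delta_c\boxplus\delta_{-c})}=\overline{H(\mu)}.$$
Since $\Theta(\delta_1)\ne\Theta(\delta_0)$, the map $\Theta$ does not extend to $\mathcal P$.

**Proof of part 1.** The proposed tail of $\Psi(\mu)$ is $d_\mu(it)$. Lemmas 6 and 7 and formula (10) show that $\Psi$ is well defined, continuous and a homomorphism. It commutes with positive dilations because $F_{D_c\mu}(z)=cF_\mu(z/c)$.

Let $\mu$ be nondegenerate and freely stable of index $\alpha$. Then $\mu^{\boxplus n}$ is a translate of $D_{n^{1/\alpha}}\mu$. So the tail $T$ of $\Psi(\mu)$ satisfies
$$T(n^{-1/\alpha}t)=\min\{1,nT(t)\}.$$
Choose $t_1$ with $T(t_1)<1$. Applying this relation twice gives
$$T\big((n/m)^{1/\alpha}t_1\big)=\min\{1,(m/n)T(t_1)\},\qquad m,n\in\mathbb N.$$
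By continuity, $T(t)=\min\{1,ct^{-\alpha}\}$. If $c=0$, then $\operatorname{Im}F_\mu(z)=\operatorname{Im}z$ at some point, which forces $\mu$ to be a point mass. Hence $c>0$.

Reflection gives $u_{\check\mu}(it)=u_\mu(it)$. So (8) yields
$$\Psi(\mu)([0,t])=u_{\mu\boxplus\check\mu}(it).$$
For a symmetric law $\sigma$, the value $\phi_\sigma(it)$ is purely imaginary. By (11), the function $u_\sigma(it)$ therefore determines $\sigma$. This proves the last assertion of part 1.

**Proof of part 2.** Let $(a_1,a_2,a_3)=(0,1,\sqrt2)$. Choose pairwise distinct numbers $t_{j,n}>0$, for $j=1,2,3$ and $n\ge1$, such that $\{t_{j,n}\}_n$ is dense in $(0,\infty)$ for each $j$. Set
$$A_j(t)=1+\sum_{n\ge1}2^{-n}\mathbf 1_{\{t<t_{j,n}\}},$$
$$\overline{\widetilde\Psi(\mu)}(t)=\min\Big\{1,\sum_{j=1}^3A_j(t)\,d_\mu(a_j+it)\Big\},\qquad t>0.$$
This function is nonincreasing and right-continuous, and tends to $0$. So it defines a measure in $\mathcal P_+$. The map $\widetilde\Psi$ is continuous by Lemma 6. It is a homomorphism by (10), because $A_j\ge1$. By part 3 it is constant on translation classes.

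Conversely, suppose that $\widetilde\Psi(\mu)=\widetilde\Psi(\nu)$. For large $t$ the truncation at $1$ is inactive. In that range, the mass of $\widetilde\Psi(\mu)$ at $t_{j,n}$ is $2^{-n}d_\mu(a_j+it_{j,n})$, and likewise for $\nu$.

Take $y_0$ large, and consider the harmonic function
$$k(x,y)=\operatorname{Im}(\phi_\mu-\phi_\nu)(x+iy),\qquad |x|<10,\ y>y_0.$$
By density and (11), it vanishes on the three lines $x=0$, $x=1$ and $x=\sqrt2$. By the reflection principle it is odd about each of them. So for fixed $y$, the function $k(\cdot,y)$ has periods $2$ and $2\sqrt2$ within $(-10,10)$.

Its $2$-periodic extension to $\mathbb R$ is real-analytic, so that extension also has period $2\sqrt2$. It is therefore constant, and hence zero. Thus $\phi_\mu-\phi_\nu$ is a real constant, and $\nu$ is a translate of $\mu$. ∎
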